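\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ol}{\overline}
\nc{\ul}{\underline}
\nc{\wt}{\widetilde}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\BA}{\mathbb A}\nc{\BD}{\mathbb D}\nc{\BG}{\mathbb G}
\nc{\BP}{\mathbb P}\nc{\BZ}{\mathbb Z}
\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}\nc{\CI}{\mathcal I}
\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}
\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}\nc{\CV}{\mathcal V}
\nc{\CX}{\mathcal X}\nc{\CY}{\mathcal Y}\nc{\CZ}{\mathcal Z}
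\nc{\fL}{\mathfrak L}\nc{\fg}{\mathfrak g}\nc{\fu}{\mathfrak u}
\nc{\bA}{\mathbf A}\nc{\bB}{\mathbf B}\nc{\bK}{\mathbf K}\nc{\bO}{\mathbf O}
\nc{\sD}{\mathsf D}\nc{\sK}{\mathsf K}\nc{\sP}{\mathsf P}\nc{\sQ}{\mathsf Q}
\nc{\Shv}{\on{Shv}}\nc{\Whit}{\on{Whit}}\nc{\Hol}{\on{Hol}}
\nc{\Dmod}{\on{D-mod}}\nc{\Av}{\on{Av}}\nc{\AS}{\on{AS}}
\nc{\Bun}{\on{Bun}}\nc{\Gr}{\on{Gr}}\nc{\Ad}{\on{Ad}}
\nc{\pr}{\on{pr}}\nc{\act}{\on{act}}\nc{\Cone}{\on{Cone}}
\nc{\id}{\mathrm{id}}\nc{\good}{\mathrm{good}}
\nc{\GUb}{\ol{G/U}}
\nc{\sotimes}{\overset{!}\otimes}

\begin{document}

\title[Local and global Whittaker categories]
{The local and global Whittaker categories\\ of an arbitrary unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\ssec{The comparison problem}

\sssec{}

Let $G$ be a reductive group, $U\subset G$ a unipotent subgroup and $\chi$ a character of $U$.
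The Fourier coefficient of an automorphic form along $(U,\chi)$ is a function on the adelic
group that transforms by $\chi$ under the adelic points of $U$. The space of such functions is
assembled from its counterparts at the individual places. This holds equally for Whittaker
coefficients, for the coefficients attached to a nilpotent orbit, and for constant terms.

\sssec{}

In geometry the passage from global to local is no longer formal. The pair $(U,\chi)$ gives
rise to a \emph{local} category
$$\Whit(\CY):=\Shv(\CY)^{\fL(U),\chi},\qquad \CY=\fL(G)/K_n,$$
where $K_n$ is a congruence subgroup of the loop group. It also gives rise to a \emph{global}
category $\Whit(\CM)$. Here $\CM$ is Drinfeld's compactification of the stack of $U$-bundles on
a curve, with poles and a structure of level $n$ at a marked point. It is defined by means of
an affine embedding $G/U\subset\GUb$. There is a map $\pi:\CY\to\CM$, and it induces a functor
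\begin{equation}\label{e:intro}
\pi^!:\Whit(\CM)\to\Whit(\CY).
\end{equation}

Gaitsgory \cite[Sect. 5.5]{Ga1} proved that \eqref{e:intro} is an equivalence when $U=N$ is a
maximal unipotent subgroup and $\chi$ is non-degenerate. His proof passes through the Ran space.
It relies on a family of subgroups of $\fL(G)$, found by Raskin \cite{Ras}, that is tailored to
this pair. We will describe \eqref{e:intro} for all pairs $(U,\chi)$.

\ssec{What is proved in this paper?}

The following results hold at every level $n$. They apply to $\ell$-adic sheaves and to
D-modules, holonomic or not.

\sssec{The general case} \hfill

\medskip

\noindent--For every $(U,\chi)$ and every $\GUb$, the functor \eqref{e:intro} admits a
\emph{fully faithful left adjoint} (\thmref{t:main}). So the local category is always a full
subcategory of the global one, and also its quotient by the kernel of $\pi^!$. This includes
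the semi-infinite category, where $\chi$ is trivial.

\sssec{The criterion} \hfill

\medskip

\noindent--We give a necessary and sufficient condition for \eqref{e:intro} to be an equivalence
(\thmref{t:criterion}). In characteristic $0$, the condition is that the twisted cotangent bundle
\begin{equation}\label{e:cotangent}
T^*_\chi(G/U):=\{(gU,\xi)\in G/U\times\fg^*\ :\ (\Ad^*_{g^{-1}}\xi)|_{\fu}=d\chi\}
\end{equation}
be \emph{closed in $\GUb\times\fg^*$}.

\sssec{Nilpotent orbits} \hfill

\medskip

\noindent--In characteristic $0$, the condition holds for the generalized Whittaker model
attached to any $\mathfrak{sl}_2$-triple, with $\GUb$ large enough (\thmref{t:nilp}). So
Gaitsgory's theorem extends to every nilpotent orbit.

\smallskip

\noindent--The condition fails for a certain good grading of $\mathfrak{sp}_4$, although
$T^*_\chi(G/U)$ is affine in that case (\secref{sss:sp4}).

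\ssec{The method}

\sssec{}

The local category can be regarded as a category of sheaves on the locus $\CM^{\good}\subset\CM$
where the $U$-structure has no defect away from the marked point. The difficulty is that this
locus is constructible, but in general not locally closed.

\medskip

We show that for constructible sheaves this makes no difference: the !-direct image from
\emph{any} constructible subfunctor of a scheme is fully faithful (\thmref{t:constr}).

\sssec{}

The proof of that statement does not apply to non-holonomic D-modules. To reach them, we use
factorization to show that the left adjoint is given by an ind-holonomic kernel. Such a kernel
acts on all D-modules.

\ssec{Relation to earlier work}

\sssec{}

The global Whittaker category originates in \cite{FGV}. The local one was studied in
\cite{Be,Ras,Ga1}. Our definitions follow \cite{Ga1}, and \secref{s:reglue} adapts to a general
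$U$ the approximation arguments of \cite[Sects. 4.6 and 5.2]{Ga1}. The factorization used in
\secref{ss:fact} is that of Beilinson and Drinfeld. It plays the role of the unital structure in
\cite[Sect. 6.4]{Ga1}. For the use of kernels to construct adjoints, compare \cite{Ga3}.

\sssec{}

The closest extension of \cite{Ga1} known to us is due to Travkin and Yang \cite[Sects. 4--5]{TY}.
Using the Ran space method, they prove the comparison for the Gaiotto category on the affine
Grassmannian. They also note that the argument applies to other subgroups and characters that
satisfy a list of sufficient conditions. Their setting allows twistings and non-unipotent
subgroups, which we do not treat. For the semi-infinite category on the affine Grassmannian and
its relation to Drinfeld's compactification, see \cite{Ga2,DL}.

\sssec{}

The technical input for \thmref{t:constr} is \propref{p:ball}. It is an algebraic relative of
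results of Berkovich \cite{Ber} and Huber \cite{Hu} on the cohomology of non-archimedean spaces;
see also \cite{It}. Its proof for D-modules uses a monomial substitution, an idea familiar from
the work of Sabbah \cite{Sa} and Maisonobe \cite{Ma} on slopes.

\ssec{Organization of the paper}

\secref{s:prelim} contains formal preliminaries. In \secref{s:def} we define the two categories
and state the theorems. \secref{s:reglue} compares the equivariance conditions at different
points of the curve. \thmref{t:main} is proved for constructible sheaves in \secref{s:constr}
and for D-modules in \secref{s:Dmod}. The criterion and the examples are in \secref{s:criterion}.
The appendix proves \propref{p:ball}.

\ssec{Conventions}

\sssec{}

The ground field $k$ is algebraically closed. Apart from loop and arc groups, their torsors and
formal discs, schemes are of finite type over $k$, and prestacks are locally of finite type.
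A \emph{test scheme} is an affine scheme. An \emph{ind-algebraic stack} is a filtered union of
closed substacks that are algebraic with schematic diagonal. Unipotent groups are smooth and
connected.

\sssec{}

We denote by $\Shv$ one of the following sheaf theories, extended to prestacks as in
\cite[Sect. 1.2]{Ga1}:

\smallskip

\noindent(i) ind-constructible $\ell$-adic sheaves, when $\on{char}(k)=p\neq 0,\ell$, with
coefficients in a finite extension of $\mathbb Q_\ell$ containing the $p$-th roots of unity;

\noindent(ii) ind-holonomic D-modules, denoted $\Hol$, when $\on{char}(k)=0$;

\noindent(iii) all D-modules, denoted $\Dmod$, when $\on{char}(k)=0$.

\smallskip

We call (i) and (ii) \emph{constructible}. For a function $\phi$ on $T$, we let $\AS(\phi)$ be the
pullback of the Artin--Schreier (or exponential) sheaf, normalized so that $\AS(0)=\omega_T$.

\sssec{}

Pullbacks, restrictions and fibers are taken in the !-sense. We often use the fact that pullback
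along a surjective map of schemes is conservative.

\medskip

For a constructible subset $C$ of a scheme $S$, let $\ul C\subset S$ be the subfunctor of maps
whose set-theoretic image lies in $C$. A sheaf \emph{vanishes on $C$} if its restriction to
$\ul C$ is zero.

\section{Preliminaries}\label{s:prelim}

This section records the formal properties of adjoints, kernels and equivariance that we will use.

\ssec{Left adjoints}

\sssec{}

Suppose that $\Shv$ is constructible. For a map $f$ of schemes, $f^!$ has a left adjoint, and so
it commutes with limits. Hence $f^!$ commutes with limits for any map of prestacks, and it has a
left adjoint $f_!$.

\begin{lem}\label{l:formal}
Let $f:\CX'\to\CX$ be any map and $g:\CZ\to\CX$ a schematic one. Let $f'$ and $g'$ be their base
changes.

\smallskip

\noindent{\em(a)} If $g$ is smooth, then $f'_!\circ g'^!\to g^!\circ f_!$ is an isomorphism. So
$g'^!$ takes the unit of the adjunction $(f_!,f^!)$ to that of $(f'_!,f'^!)$.

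\smallskip

\noindent{\em(b)} If $g$ is proper, then $g'_*$ takes the unit of $(f'_!,f'^!)$ to that of
$(f_!,f^!)$.

\smallskip

\noindent{\em(c)} For a constructible complex $\CE$ on a scheme, we have
$(f\times\id)_!(\CF\boxtimes\CE)\simeq f_!(\CF)\boxtimes\CE$.
\end{lem}

\begin{proof}
For (a) and (c), pass to right adjoints. The right adjoint of $g^!$ is a shift of $g_*$, and that
of $-\boxtimes\CE$ is $(\pr_1)_*(-\sotimes\pr_2^!\BD\CE)$. Both commute with pullbacks. Point (b)
follows from $g_!=g_*$ and base change.
\end{proof}

\ssec{Kernels and equivariance}

\sssec{}\label{sss:kernels}

Let $W$ and $Z$ be ind-schemes. An object $\sK\in\Shv(W\times Z)$ defines a functor
$$\Shv(Z)\to\Shv(W),\qquad \CF\mapsto\sK\star\CF:=(\pr_1)_*(\sK\sotimes\pr_2^!\CF).$$
We also write $\star$ for the composition of kernels. Precomposing this functor with a pullback
$q^!$ replaces $\sK$ by $(\id\times q)_*\sK$. Postcomposing it with $q^!$ replaces $\sK$ by
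$(q\times\id)^!\sK$.

\sssec{}

Let $H$ be a unipotent group with a character $\chi:H\to\BG_a$, acting on a prestack $\CX$. The
full subcategory $\Shv(\CX)^{H,\chi}$ consists of the objects $\CF$ for which there exists an
isomorphism
\begin{equation}\label{e:equiv}
\act^!\CF\simeq\CF\boxtimes\AS(\chi)
\end{equation}
on $\CX\times H$. Its inclusion has a right adjoint $\Av$.

\medskip

On an ind-scheme $Z$, the functor $\Av$ is given by a kernel $\sP_Z$. This is the direct image of
$\omega_Z\boxtimes\AS(-\chi)[-2\dim H]$ under $(z,v)\mapsto(z,zv)$. For an equivariant map
$q:Z'\to Z$, base change gives
\begin{equation}\label{e:P}
(q\times\id)^!\sP_Z\simeq(\id\times q)_*\sP_{Z'}.
\end{equation}

\begin{lem}\label{l:test} \hfill

\smallskip

\noindent{\em(a)} An object $\CF$ is equivariant if and only if
$(mv)^!\CF\simeq m^!\CF\sotimes\AS(\chi(v))$ for all test schemes $T$, all $m\in\CX(T)$ and all
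$v\in H(T)$. It is enough to consider those $m$ that lift along a given schematic surjection
onto $\CX$.

\smallskip

\noindent{\em(b)} For an equivariant map $f$, equivariance is preserved by $f^!$, by $f_*$ if $f$
is schematic, and by $f_!$ if $\Shv$ is constructible.
\end{lem}

\begin{proof}
Condition \eqref{e:equiv} says that $\act^!\CF\sotimes\AS(-\chi)$ lies in the image of the fully
faithful functor $\pr_1^!$. In other words, the counit of the adjunction is an isomorphism on this
object. The counit commutes with base change in $\CX$. So it can be tested on $T'\times H$, for
test schemes $T'\to\CX$ that lift along the given surjection. This proves (a). Point (b) follows
from \eqref{e:equiv}, base change and \lemref{l:formal}(a,c).
\end{proof}

\sssec{}\label{sss:ind-unip}

We call $\Gamma$ \emph{ind-unipotent} if it is an increasing union of unipotent groups
$\Gamma_\beta$. If $\Gamma$ acts on $\CX$, the prestack quotient $\Gamma\backslash\CX$ is the
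colimit of the $\Gamma_\beta\backslash\CX$. So pullback identifies $\Shv(\Gamma\backslash\CX)$ with
the full subcategory $\Shv(\CX)^\Gamma:=\bigcap_\beta\Shv(\CX)^{\Gamma_\beta}$.

\section{The two Whittaker categories}\label{s:def}

We now extend the definitions of \cite{Ga1} to an arbitrary pair $(U,\chi)$ and state our results.

\ssec{The data}

\sssec{}

Let $G$ be a connected reductive group, $U\subset G$ a unipotent subgroup and $\chi:U\to\BG_a$ a
homomorphism. Fix a cocharacter $\lambda:\BG_m\to G$ that normalizes $U$ and satisfies
$\chi(\lambda(s)u\lambda(s)^{-1})=s^d\chi(u)$. The choice $\lambda=1$, $d=0$ is allowed.

\medskip

The variety $G/U$ is quasi-affine, and $\BG_m$ acts on it on the right via $\lambda$. We fix an
affine $(G\times\BG_m)$-variety $\GUb$ that contains $G/U$ as a dense open subset. We do not assume
that $k[G/U]$ is finitely generated.

\sssec{}

Let $X$ be a smooth connected projective curve and $x\subset X$ a finite non-empty set. Let
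$n\cdot x$ be an effective divisor, possibly zero, supported on $x$. Fix a line bundle $\CL$ and a map
$$\varpi:\CL^{\otimes d}\to\omega_X(n\cdot x)$$
that is an isomorphism over $X-x$.

\medskip

If $d=2$, one can take $\CL=\omega_X^{1/2}$ and any $x$. The setting of \cite{Ga1} is of this kind,
with $\lambda=2\rho$ and $x$ a single point. If $d=0$, then $\varpi$ is a rational $1$-form with
zeros and poles in $x$.

\medskip

Let $\CP^0$ be the $G$-bundle induced from $\CL$ by $\lambda$, and let
$U^\CL\subset\on{Aut}(\CP^0)$ be the corresponding twist of $U$. For a finite set $z\subset X$, let
$\fL_z^+(U)\subset\fL_z(U)$ be the arc and loop groups of $U^\CL$ at $z$. Set
$$\chi_z:=\on{Res}_z\circ\,\varpi\circ\chi:\ \fL_z(U)\to\BG_a.$$
If $z$ is disjoint from $x$, this character vanishes on $\fL^+_z(U)$.

\sssec{}\label{sss:coord}

Choose $\lambda$-homogeneous coordinates $u_1,\dots,u_r$ on $U$, vanishing at $1$, such that
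$(uu')_i-u_i-u'_i$ depends only on the coordinates of smaller index. They exhibit $U^\CL$ as an
iterated extension of line bundles $\CL_i$. In particular, $U^\CL$-torsors on affine schemes are
trivial.

\medskip

If $0\ll a_1\ll\dots\ll a_r$, the sections whose $i$-th coordinate has poles of order $\leq a_i$
form a group. Hence the group of sections of $U^\CL$ over an affine open subset of $X$ is
ind-unipotent. For the same reason, for $y\in X-x$ the group $\fL_y(U)$ is a union of group schemes
$U^\alpha\supset\fL_y^+(U)$, indexed by such tuples $\alpha=(a_i)$.

\medskip

Let $U^{-\alpha}\subset U^\alpha$ be the subgroup where $u_i$ vanishes to order $\geq c-a_i$, for
some $c\geq a_r$ that we are free to increase. This is a congruence subgroup, so it is normal.
The quotient $H^\alpha:=U^\alpha/U^{-\alpha}$ is a unipotent group with a character $\chi_y$.

\ssec{The local category}

\sssec{}

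Let $\CY$ be the ind-scheme of triples $(\CP,\epsilon,\tau)$. Here $\CP$ is a $G$-bundle on $X$,
$\epsilon$ is a trivialization of $\CP$ over $n\cdot x$, and $\tau$ is an isomorphism
$\CP^0\simeq\CP$ over $X-x$. This is the twisted form of $\fL(G)/K_n$, and $\fL_x(U)$ acts on it.

\medskip

The full subcategory $\Whit(\CY)\subset\Shv(\CY)$ consists of the objects $\CF$ such that
$$(ug)^!\CF\simeq g^!\CF\sotimes\AS(\chi_x(u))$$
for all test schemes $T$, all $g\in\CY(T)$ and all $u\in\fL_x(U)(T)$. By \lemref{l:test}(a), this
agrees with the definition in \cite[Sect. 2.1]{Ga1}.

\ssec{The global category}

\sssec{}

For a $G$-bundle $\CP$, the quotient $\on{Isom}(\CP^0,\CP)/U^\CL$ is the twist of $G/U$ by
$(\CP,\CL)$. A $T$-point of Drinfeld's compactification $\CM$ is a triple $(\CP,\epsilon,\kappa)$,
where $(\CP,\epsilon)$ is as above, and $\kappa$ is a section over $T\times(X-x)$ of the
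corresponding twist of $\GUb$. The \emph{defect} of $\kappa$ is the closed subset where $\kappa$
leaves $G/U$. We require that it contain no fiber over $T$.

\medskip

Embed $\GUb$ as a closed subvariety of a representation of $G\times\BG_m$. Bounding the order of
the poles of $\kappa$ by $l$ gives a closed substack $\CM_{\leq l}\subset\CM$, which is quasi-affine
over $\Bun_G$. So $\CM$ is an ind-algebraic stack.

\medskip

Let $i:\CM^\good\to\CM$ be the subfunctor where the defect is empty. For any $\CV\to\CM$, we write
$\CV^\good$ for its base change. Taking the section $\kappa$ induced by $\tau$ defines a map
$$\pi:\CY\to\CM^\good\subset\CM.$$

\sssec{}

For $y\in X-x$, let $\CM_y\subset\CM$ be the open locus where the defect avoids $y$. There $\kappa$
defines a $U^\CL$-torsor on the disc around $y$. Its trivializations form an $\fL^+_y(U)$-torsor
$\wt\CM_y\to\CM_y$. Regluing extends the right action of $\fL^+_y(U)$ on $\wt\CM_y$ to an action of
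$\fL_y(U)$.

\medskip

Let $m\in\CM_y(T)$, let $\wt m$ be a lift of it, and let $v\in\fL_y(U)(T)$. We call the image
$m'\in\CM_y(T)$ of $\wt mv$ a \emph{modification} of $m$ at $y$ with \emph{phase} $\chi_y(v)$. It is
\emph{of size $\alpha$} if $v\in U^\alpha(T)$. Since $\fL_y^+(U)\subset U^\alpha\cap\ker(\chi_y)$, all
modifications can be obtained from any one lift of $m$.

\sssec{}

A subfunctor $\CV\subset\CM$ is \emph{stable} if it is preserved by all modifications. Examples are
$\CM_{\leq l}$, $\CM_y$ and $\CM^\good$. For a stable $\CV$, the group $H^\alpha$ acts on
$$\CV_y^\alpha:=(\CV\times_\CM\wt\CM_y)/U^{-\alpha},$$
and the map $\CV^\alpha_y\to\CV$ is smooth and schematic.

\medskip

We let $\Whit(\CV)\subset\Shv(\CV)$ be the full subcategory of objects whose pullback to
$\CV^\alpha_y$ is $(H^\alpha,\chi_y)$-equivariant for all $y$ and $\alpha$. By \lemref{l:test}(a),
this means that
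\begin{equation}\label{e:Whit}
m'^!\CF\simeq m^!\CF\sotimes\AS(\phi)
\end{equation}
whenever $m'$ is a modification of $m$ with phase $\phi$. For a scheme $W$, we define
$\Whit(\CV\times W)$ in the same way, with the trivial action on $W$.

\ssec{Statement of the results}

\sssec{}

Our main theorem makes no assumption on the above data.

\begin{thm}\label{t:main}
The functor $\pi^!$ sends $\Whit(\CM)$ to $\Whit(\CY)$, and the resulting functor
\begin{equation}\label{e:main}
\pi^!:\Whit(\CM)\to\Whit(\CY)
\end{equation}
admits a fully faithful left adjoint.
\end{thm}

It follows formally that $\Whit(\CY)$ is the quotient of $\Whit(\CM)$ by the kernel of
\eqref{e:main}. The next theorem says when this kernel is zero.

\sssec{}

Let $z\in X-x$, with completed local ring $\bO$ and local field $\bK$, and trivialize $\CL$ over
$\bO$. We call $g\in\Gr_{G,z}(k)=G(\bK)/G(\bO)$ a \emph{boundary point} if
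$$g^{-1}U\in\GUb(\bO)-(G/U)(\bO).$$

We call $g$ \emph{relevant} if $\AS(\chi_z(u))\simeq\omega_T$ for every connected test scheme $T$ and
every $u\in\fL_z(U)(T)$ that fixes $g$. In other words, $\AS(\chi_z)$ should be trivial on the neutral
component of the stabilizer of $g$.

\begin{thm}\label{t:criterion}
The following conditions are equivalent:

\smallskip

\noindent{\em(i)} The functor \eqref{e:main} is an equivalence.

\noindent{\em(ii)} For every $z\in X-x$, no boundary point of $\Gr_{G,z}$ is relevant.

\smallskip

\noindent If $\on{char}(k)=0$, they are also equivalent to:

\smallskip

\noindent{\em(iii)} The subvariety $T^*_\chi(G/U)$ of \eqref{e:cotangent} is closed in
$\GUb\times\fg^*$.
\end{thm}

Note that (iii) does not involve the curve or the level.

\section{Moving the equivariance condition along the curve}\label{s:reglue}

Here we identify the local category with $\Whit(\CM^\good)$. We also cut $\CM$ into pieces on which
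the Whittaker condition involves only one finite-dimensional group.

\ssec{Frames}

\sssec{}

Let $T$ be a test scheme and $m=(\CP,\epsilon,\kappa)\in\CM(T)$. A \emph{frame} of $m$ is a pair
$(E,\tau)$. Here $E\subset T\times X$ is a relative effective Cartier divisor whose support contains
$T\times x$, and $\tau$ is an isomorphism $\CP^0\simeq\CP$ over the complement of $E$ that induces
$\kappa$. This complement is affine. The frame \emph{avoids} $y$ if $E$ is disjoint from $T\times y$.

\begin{lem}\label{l:frame}
Let $\ul y\subset X-x$ be a finite non-empty set such that $m\in\CM_y(T)$ for all $y\in\ul y$. Then
$m$ has a frame that avoids $\ul y$.
\end{lem}

\begin{proof}
The union of the defect and $T\times x$ is closed in $T\times X$. Let $\CI$ be its ideal sheaf. By
Serre vanishing, for $c\gg0$ the subsheaf $\CI(c\cdot\ul y)\subset\CO(c\cdot\ul y)$ has a section that
is nowhere zero on $T\times\ul y$. Let $E$ be its divisor. Over the complement of $E$, the section
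$\kappa$ defines a $U^\CL$-torsor, which is trivial by \secref{sss:coord}.
\end{proof}

\sssec{}

Let $\fL_E(U)(T)$ be the group of sections of $U^\CL$ over the punctured formal neighborhood of $E$.
It acts by Beauville--Laszlo regluing on the set of pairs $(m,\tau)$ with the given $E$. We write
$u\cdot m$ for the point of $\CM$ underlying $u\cdot(m,\tau)$. Let $\chi_E(u)$ be the total residue
of $\varpi(\chi(u))$ along $E$.

\begin{prop}\label{p:approx}
Let $m\in\CM_y(T)$ have a frame $(E,\tau)$ that avoids $y$. There exists $\alpha$ such that the
following holds after base change to any test scheme $T'\to T$.

\smallskip

\noindent{\em(a)} For every $u\in\fL_E(U)(T')$, the point $u\cdot m$ is a modification of $m$ at $y$
of size $\alpha$ and with phase $\chi_E(u)$.

\smallskip

\noindent{\em(b)} Every modification of $m$ at $y$, of any size, is isomorphic to $u\cdot m$ for some
$u$ with $\chi_E(u)$ equal to its phase.
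\end{prop}

\begin{proof}
The frame gives a lift $\wt m$ of $m$ to $\wt\CM_y$. Let $\gamma$ be a section of $U^\CL$ over the
complement of $E\cup y$. It provides an isomorphism between $\gamma\cdot m$ and the image of
$\wt m\gamma^{-1}$. Moreover, $\chi_y(\gamma^{-1})=\chi_E(\gamma)$ by the residue theorem.

\medskip

For (b), it remains to see that these sections surject onto $\fL_y(U)(T')/\fL_y^+(U)(T')$. For a line
bundle in place of $U^\CL$, this holds because the complement of $E$ is affine. The general case
follows by treating the coordinates $u_i$ one after another.

\medskip

For (a), choose $c$ such that $n\cdot x\leq cE$, and such that $\tau^{\pm1}$ have poles bounded by $cE$
in a faithful representation of $G$. Any $u'\in\fL_E(U)(T')$ that is regular and congruent to $1$
modulo $3cE$ fixes $(m,\tau)$ and satisfies $\chi_E(u')=0$.

\medskip

Choose $\alpha=(a_i)$ such that the line bundles $\CL_i(a_iy-3cE)$ have no $H^1$ on the fibers over
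$T$. Then the sections of $\CL_i(a_iy)$ over the complement of $E$ surject onto the sections of
$\CL_i(\infty E)/\CL_i(-3cE)$, after any base change. Proceeding again one coordinate at a time, we can
write $u=\gamma u'$, with $u'$ and $\gamma$ as above and $\gamma\in U^\alpha$ at $y$. This proves (a).
\end{proof}

\ssec{Consequences}

\begin{cor}\label{c:local}
Pullback defines an equivalence $\Whit(\CM^\good)\simeq\Whit(\CY)$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the group of sections of $U^\CL$ over $X-x$. Since $U^\CL$-torsors on $T\times(X-x)$
are trivial, we have $\CM^\good=\Gamma\backslash\CY$. So $\Shv(\CM^\good)=\Shv(\CY)^\Gamma$ by
\secref{sss:ind-unip}. This category contains $\Whit(\CY)$, because $\chi_x$ vanishes on $\Gamma$. The two
Whittaker conditions match by \propref{p:approx}, applied with $E=T\times x$.
\end{proof}

\sssec{}

A \emph{piece} of $\CM_{\leq l}$ is a stable quasi-compact open substack that is contained in some
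$\CM_y$. An intersection of two pieces is a piece.

\begin{cor}\label{c:pieces} \hfill

\smallskip

\noindent{\em(a)} Every quasi-compact open $\CV_0\subset\CM_{\leq l}\cap\CM_y$ lies in a piece contained
in $\CM_y$.

\smallskip

\noindent{\em(b)} For a piece $\CV\subset\CM_y$, there exists $\alpha$ such that for every scheme $W$
pullback defines an equivalence
$$\Whit(\CV\times W)\simeq\Shv(\CV^\alpha_y\times W)^{H^\alpha,\chi_y}.$$
The same holds for $\CV^\good$, with the same $\alpha$.
\end{cor}

\begin{proof}
Let $m$ be a $T$-point of $\CM_y\cap\CM_{y'}$. Choose a frame that avoids both points. By
\propref{p:approx}, every modification of $m$ at $y'$ is also a modification at $y$ with the same phase.
So inside $\CM_y$, both stability and \eqref{e:Whit} need only be checked at $y$.

\medskip

For (a), apply \propref{p:approx} to a smooth cover of $\CV_0$ by a test scheme, and let $\alpha$ be the
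resulting index. Let $\CV$ be the image of the action map
$(\CV_0)^\alpha_y\times H^\alpha\to\CM_{\leq l}$. It is open and quasi-compact. By the proposition, its
set of $k$-points does not change when $\alpha$ is increased. So $\CV$ is stable.

\medskip

For (b), choose $\alpha$ in the same way, using a cover of $\CV$. An $(H^\alpha,\chi_y)$-equivariant object
is $\fL^+_y(U)$-invariant. So it descends to $\CV\times W$, where it satisfies \eqref{e:Whit} for
modifications of size $\alpha$. By the proposition, it satisfies \eqref{e:Whit} for all modifications of
the points that lift to the cover. This suffices by \lemref{l:test}(a). The argument for $\CV^\good$ is
the same.
\end{proof}

\sssec{}\label{sss:SCH}

Given a piece $\CV\subset\CM_y$, we fix $\alpha$ as in \corref{c:pieces}(b) and write
$$S:=\CV^\alpha_y,\qquad H:=H^\alpha.$$
We take $U^{-\alpha}$ so small that $S$ is a scheme. This is possible because a quasi-compact open substack
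of $\Bun_G$ becomes a scheme after adding a deep enough level structure at $y$, see \cite{Wa}.

\medskip

By Chevalley's theorem, $S^\good=\ul C$ for a constructible subset $C\subset S$, which is $H$-stable. Thus
$i^!:\Whit(\CV)\to\Whit(\CV^\good)$ is the restriction functor
$$\Shv(S)^{H,\chi_y}\to\Shv(\ul C)^{H,\chi_y}.$$

\section{Sheaves on constructible subfunctors}\label{s:constr}

In this section $\Shv$ is constructible. We deduce \thmref{t:main} from a statement that does not involve
groups.

\ssec{The statement}

\sssec{}

A subfunctor $\CX'\subset\CX$ is \emph{constructible} if its pullback to every test scheme is of the form
$\ul C$. For example, $\CM^\good\subset\CM$ is constructible.

\begin{thm}\label{t:constr}
Let $i:\CX'\to\CX$ be a constructible subfunctor of an ind-algebraic stack. Then $i_!$ is fully faithful.
\end{thm}

\sssec{Proof of \thmref{t:main} in the constructible case}

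By \corref{c:local}, we may replace $\pi^!$ by $i^!$, where $i:\CM^\good\to\CM$. The functor $i_!$ commutes
with pullback to $\CM_y^\alpha$ by \lemref{l:formal}(a), and it preserves equivariance by \lemref{l:test}(b).
So $(i_!,i^!)$ restricts to an adjunction between the Whittaker categories. Its left adjoint is fully
faithful by \thmref{t:constr}. \qed

\sssec{}

The proof of \thmref{t:constr} rests on the following result. Let $a$ be a function on a scheme $S$. Let
$\iota:\{a=0\}\to S$ be its zero locus and $S^\circ$ the complement. Consider the maps
$$j:S^\circ\times\BA^1\hookrightarrow S\times\BA^1,\qquad p:S\times\BA^1\to S,$$
and the automorphism $\sigma(s,c)=(s,a(s)c)$ of $S^\circ\times\BA^1$.

\begin{prop}\label{p:ball}
For every constructible complex $\CF$ on $S^\circ\times\BA^1$, we have
$$\iota^!\,p_!\,j_*\,\sigma^m_*(\CF)=0\quad\text{for all }m\gg0.$$
\end{prop}

One may think of $a$ as a uniformizer. Then the proposition says that the cohomology of a sheaf on the line
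can be computed on a large enough ball. It is proved in Appendix~\ref{s:ball}.

\ssec{Proof of \thmref{t:constr}}

\sssec{Step 0}

We must show that the unit $\CF\to i^!i_!\CF$ is an isomorphism. Both functors are continuous, so this can
be checked on generators. By \lemref{l:formal}(b), we may assume that $\CX$ is algebraic. By
\lemref{l:formal}(a), we may then assume that $\CX=S$ is an affine scheme and $\CX'=\ul C$.

\sssec{Step 1}

Suppose first that $C=C(a,b):=\{a=0\}\cup\{b\neq0\}$ for two functions $a$ and $b$. Let $q:A\to S$ be the
ind-scheme whose points over $\on{Spec}(R)\to S$ are the pairs $u,v\in R[t]$ with
$$(1-at)u+bv=1.$$
Such a pair exists if and only if $a$ is nilpotent in $R/b$, that is, if and only if $\on{Spec}(R)$ maps to
$C$. In that case the pairs form a torsor under $R[t]$, which acts by $(u,v)\mapsto(u+bw,v-(1-at)w)$. So
$\ul C=\Gamma\backslash A$, where $\Gamma$ is the additive group of polynomials. Pullback from $\ul C$ to $A$
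is fully faithful by \secref{sss:ind-unip}. Hence $i_!i^!\simeq q_!q^!$.

\medskip

The ind-scheme $A$ is the union of the closed subschemes $A_m$ on which $\deg u<m$ and $\deg v\leq m$. On
$A_m$, the first $m$ coefficients of the equation express $u$ in terms of $v=\sum v_lt^l$. The remaining
condition is $b\sum_l a^{m-l}v_l=a^m$. Therefore
$$A_m\simeq B_m\times\BA^m,\qquad B_m:=\{bc=a^m\}\subset S\times\BA^1.$$
If $f_m:B_m\to S$ denotes the projection, we obtain
\begin{equation}\label{e:colim}
i_!i^!\simeq\underset{m}{\on{colim}}\ (f_m)_!f_m^!.
\end{equation}

The category $\Shv(\ul C)$ is generated by two kinds of objects. The first are the direct images from
$\{a=0\}$. On these the unit is an isomorphism by \lemref{l:formal}(b).

\medskip

The second are the objects $i^!\CE$, where $\CE$ is the *-extension of a constructible complex on $S^\circ$.
Over $S^\circ$ the map $i$ is an open embedding, so the unit is an isomorphism there by \lemref{l:formal}(a).
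Since $\iota^!\CE=0$, it remains to show that $\iota^!i_!i^!\CE=0$.

\medskip

Let $\CF$ be the direct image to $S^\circ\times\BA^1$ of the pullback of $\CE$ to $B_0\times_SS^\circ$. Over
$S^\circ$, the map $\sigma^m$ takes $B_0$ isomorphically to $B_m$. Hence
$(f_m)_!f_m^!\CE\simeq p_!j_*\sigma^m_*\CF$. The required vanishing follows from \eqref{e:colim} and
\propref{p:ball}.

\sssec{Step 2}

Now let $C=C(a_1,b_1)\cap\dots\cap C(a_r,b_r)$. We use induction on $r$, for all $S$ at once. Write
$\ul{C(a_1,b_1)}=\Gamma\backslash A$ as in Step 1. Let $i':A'\to A$ be the subfunctor defined by the other
$r-1$ conditions, so that $\ul C=\Gamma\backslash A'$.

\medskip

The functor $i'_!$ is fully faithful by the induction hypothesis and Step 0. It preserves
$\Gamma$-equivariance by \lemref{l:test}(b). So the !-direct image along
$\Gamma\backslash A'\to\Gamma\backslash A$ is fully faithful. We compose it with the functor of Step 1.

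\sssec{Step 3}

In general, $S-C$ is a finite union of sets $Z_l\cap\{a_l\neq0\}$, where the $Z_l$ are closed. Stratify $S$
by integral subschemes so that $C$ and all the $Z_l$ are unions of strata. Then $\Shv(\ul C)$ is generated by
*-direct images from the strata $V\subset C$.

\medskip

Fix such a $V$. Let $S'$ be the blow-up of the closure of $V$ along the product of the ideals of those $Z_l$
that do not meet $V$. The map $S'\to S$ is proper, and $V\to S$ lifts to $S'$. By \lemref{l:formal}(b), it
suffices to prove the theorem for the preimage of $C$ in $S'$. Locally on $S'$, the preimage of each $Z_l$ is
the zero set of one function $b_l$, with $b_l=0$ if $V\subset Z_l$. So Step 2 applies. \qed

\section{The case of D-modules}\label{s:Dmod}

Let $\on{char}(k)=0$. We will now prove \thmref{t:main} for $\Shv=\Dmod$, starting from the results obtained
for $\Shv=\Hol$.

\ssec{Factorization}\label{ss:fact}

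In general, !-direct image does not commute with restriction of parameters. For Whittaker objects we have
the following substitute. In this subsection $\Shv=\Hol$.

\begin{prop}\label{p:fact}
Let $\CV$ be a piece and $w:W'\to W$ a map of schemes. If $\CF\in\Whit(\CV^\good\times W)$ satisfies
$(\id\times w)^!\CF=0$, then $(\id\times w)^!(i\times\id)_!\CF=0$.
\end{prop}

In the proof we omit the factors $W$ and $W'$ from the notation.

\sssec{Step 1}

Replacing $\CF$ by its *-extension, we may replace $\CV$ by $\CM':=\CM_{\leq l}\cap\CM_y$. For a scheme $T$
over $\CM'$, write $i_T$ for the map $T^\good\to T$, and $\CF_T$ for the pullback of $\CF$ to $T^\good$.

\medskip

Let $m:T\to\CM'$ be a smooth map from a test scheme, and let $t\in T$ be a point, not necessarily closed. We
will show that, after passing to an \'etale neighborhood of $t$, the object $w^!m^!i_!\CF$ vanishes on a
constructible subset containing $t$. This is enough, since every cover of a scheme by constructible subsets
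has a finite subcover.

\medskip

Choose a frame $(E,\tau)$ of $m$ that avoids $y$. The divisor $E$ is finite over $T$. So after an \'etale
localization we have $E=E_1\sqcup E_2$, where $E_1$ contains $T\times x$ and the fiber of $E_1$ at $t$ is
supported on $x$.

\medskip

Let $m_1\in\CM'(T)$ be obtained by gluing $m$ on the complement of $E_2$ to $\CP^0$ on the complement of
$E_1$, by means of $\tau$. Exchanging $E_1$ and $E_2$, we get a datum $m_2$ of the same kind, without level
structure. Let $C_1,C_2\subset T$ be the loci where $m_1$ and $m_2$ have no defect. Then $C_1$ is
constructible and contains $t$. The set $C_2$ is open, because the defect of $m_2$ is closed in $E_2$.

\sssec{Step 2}

We now let $m_1$ and $m_2$ vary independently. Let $Z\subset T\times T$ be an affine open neighborhood of
$\Delta(t)$ over which $\pr_1^*E_1$ and $\pr_2^*E_2$ are disjoint. Away from these two divisors, both
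$\pr_1^*m_1$ and $\pr_2^*m_2$ are identified with $\CP^0$. So we can glue the first, taken on the complement of
$\pr_2^*E_2$, to the second, taken on the complement of $\pr_1^*E_1$. The result is a map $\mu:Z\to\CM'$ with
$$Z^\good=Z\cap(\ul{C_1}\times C_2).$$

Over $T_0:=\Delta^{-1}(Z)$ we have $\mu\circ\Delta\simeq m$. The composite of the base change maps
$$(i_{T_0})_!\CF_{T_0}\to\Delta^!(i_Z)_!\CF_Z\to(m^!i_!\CF)|_{T_0}$$
is an isomorphism by \lemref{l:formal}(a). So the last term is a retract of the middle one. It therefore
suffices to show that $w^!(i_Z)_!\CF_Z$ vanishes on $Z\cap(C_1\times T)$.

\sssec{Step 3}

For an affine open $j_V:V\to T$ contained in $C_2$, set $Z_V:=Z\cap(T\times V)$. By Zariski descent, $\CF_Z$ is
a finite colimit of !-extensions of objects $\CF_{Z_V}$. So we may consider one of these.

\medskip

Over $V$, the datum $m_2$ is a $U^\CL$-torsor trivialized away from $E_2$. Hence it is obtained from $\CP^0$ by
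regluing with some $u\in\fL_{E_2}(U)(V)$. Consequently, $\mu|_{Z_V}$ is obtained from $\pr_1^*m_1$ by regluing
with $u$. By \propref{p:approx}(a), it is a modification of $\pr_1^*m_1$ at $y$ with phase $\phi\circ\pr_2$,
where $\phi:=\chi_{E_2}(u)$.

\medskip

This modification is given by a map $Z_V\to(\CM')^\alpha_y\times H^\alpha$. Pulling back \eqref{e:equiv}, we find
that $\CF_{Z_V}$ is the restriction of $\CF_1\boxtimes\AS(\phi)$ from $\ul{C_1}\times V$, where $\CF_1$ is the
pullback of $\CF$ along $m_1$. By \lemref{l:formal}(a,c), its !-direct image to $Z$ is the restriction of
$$(i_1)_!\CF_1\boxtimes(j_V)_!\AS(\phi),\qquad i_1:\ul{C_1}\to T.$$
By \thmref{t:constr}, we have $i_1^!(i_1)_!\CF_1\simeq\CF_1$, and this object is annihilated by $w^!$. This
proves \propref{p:fact}. \qed

\ssec{Lifting kernels}

\sssec{}

Fix a piece $\CV\subset\CM_y$, and let $S$, $C$, $H$ be as in \secref{sss:SCH}. Let $A$ classify a point of $\ul C$
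together with a trivialization of its $U^\CL$-torsor over $X-x-y$. By Beauville--Laszlo gluing, $A$ is locally
closed in $\CY\times\fL_y(U)/U^{-\alpha}$, so it is an ind-scheme.

\medskip

Let $\Gamma=\bigcup\Gamma_\beta$ be the ind-unipotent group of sections of $U^\CL$ over $X-x-y$. The groups $\Gamma$
and $H$ act on $A$, and the two actions commute. The projection $q:A\to S$ is $H$-equivariant, and
$\ul C=\Gamma\backslash A$.

\begin{lem}\label{l:lift}
Let $W$ be an ind-scheme. Consider the functor
$$(\id\times q)_*:\Hol(W\times A)\to\Hol(W\times S).$$

\noindent{\em(a)} Its essential image contains every object that vanishes on $W\times(S-C)$.

\smallskip

\noindent{\em(b)} Two kernels with isomorphic images define isomorphic functors $\Dmod(A)^\Gamma\to\Dmod(W)$.
\end{lem}

\begin{proof}
Let $\Av_!^\beta$ and $\Av_*^\beta$ be the left and right adjoints to the inclusion of the $\Gamma_\beta$-invariant
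objects in $\Hol(W\times A)$. They preserve compactness and are exchanged by Verdier duality.

\medskip

The subcategory $\Hol(W\times\ul C)=\Hol(W\times A)^\Gamma$ is the right orthogonal of the objects
$\Cone(\sK\to\Av_!^\beta\sK)$, for $\sK$ compact. So it is also the Verdier quotient by the subcategory that these
objects generate. By \thmref{t:constr}, $(\id\times q)_!$ is fully faithful on this quotient.

\medskip

We use the following fact \cite[Theorem 2.1]{Ne}. The quotient of a compactly generated category by a set of compact
objects is compactly generated by the images of the compact objects. Morphisms between these images can be computed
in the corresponding quotient of the category of compact objects.

\medskip

So we can apply Verdier duality to the compact objects and then pass to ind-completions. We find that
$(\id\times q)_*$ induces a fully faithful functor on $\Hol(W\times A)/\CN$, where $\CN$ is generated by the objects
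$\Cone(\Av_*^\beta\sK\to\sK)$.

\medskip

In particular, its essential image is closed under cones. It contains all *-direct images from $W\times V$, for
$V\subset C$ affine and locally closed in $S$, because such a $V$ lifts to $A$. Stratifying $S$, we obtain (a).

\medskip

If $\Av_*^\beta\sK=0$ and $\CF$ is $\Gamma$-invariant, then
$\sK\star\CF\simeq\sK\star\Av_*^\beta\CF\simeq(\Av_*^\beta\sK)\star\CF=0$. So the kernels in $\CN$ annihilate
$\Dmod(A)^\Gamma$, and the functor defined by a kernel depends only on its image in $\Hol(W\times A)/\CN$. This
gives (b).
\end{proof}

\ssec{Construction of the left adjoint}

\sssec{}

Write $\sP=\sP_S\in\Hol(S\times S)$, and consider the counit
$$\varepsilon:\ \sK:=(i\times\id)_!(i\times\id)^!\sP\ \to\ \sP.$$
It has the following properties.

\smallskip

\noindent(1) $\sP\star\sK\simeq\sK\simeq\sK\star\sP$. Indeed, $\sK$ inherits the equivariance of $\sP$ in each
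variable, by \lemref{l:test}(b).

\smallskip

\noindent(2) $\Cone(\varepsilon)$ vanishes on $C\times S$. This is \thmref{t:constr}.

\smallskip

\noindent(3) $\sK$ vanishes on $S\times(S-C)$. Indeed, $\sP$ comes from an object of $\Whit(\CV\times S)$ by
\corref{c:pieces}(b). It vanishes on $C\times(S-C)$, because $C$ is $H$-stable. Now apply \propref{p:fact} and
\lemref{l:formal}(a).

\sssec{}

By (2) and (3), the object $\pr_{12}^!\sK\sotimes\pr_{23}^!\Cone(\varepsilon)$ on $S^3$ is zero. So
$$\sK\star\varepsilon:\sK\star\sK\to\sK\star\sP\simeq\sK$$
is an isomorphism. In particular, $\sK\star\sK$ lies in the essential image of $(i\times\id)_!$.

\medskip

Now $\varepsilon\star\sK:\sK\star\sK\to\sP\star\sK\simeq\sK$ is a map between two objects of this essential image.
It becomes an isomorphism after applying $(i\times\id)^!$, by (2). Hence it is an isomorphism, by \thmref{t:constr}.

\medskip

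Let $\bA:=\Dmod(S)^{H,\chi_y}$, and let $L:=\sK\star-$, viewed as an endofunctor of $\bA$. We have a map
$\varepsilon:L\to\on{Id}$ for which $L\varepsilon$ and $\varepsilon L$ are isomorphisms. By the dual of
\cite[Proposition 5.2.7.4]{Lu}, this means that $L$ is right adjoint to the inclusion of its essential image
$L\bA\subset\bA$.

\sssec{}

Let $\bB:=\Dmod(\ul C)^{H,\chi_y}$, viewed as a full subcategory of $\Dmod(A)^\Gamma$. The restriction functor
$\bA\to\bB$ is $q^!$, and $q^!\simeq q^!\circ L$ by (2).

\medskip

By (3) and \lemref{l:lift}(a), there exists $\sQ\in\Hol(S\times A)$ with $(\id\times q)_*\sQ\simeq\sK$. Define
$$\Phi:\bB\to\bA,\qquad\Phi(\CF):=\Av(\sQ\star\CF).$$
Then $\Phi\circ q^!\simeq L$ by \secref{sss:kernels}. Next, (2) and \eqref{e:P} give
$$(\id\times q)_*(q\times\id)^!\sQ\simeq(q\times\id)^!\sK\simeq(q\times\id)^!\sP\simeq(\id\times q)_*\sP_A.$$
By \lemref{l:lift}(b) with $W=A$, the functor $q^!(\sQ\star-)$ is isomorphic to $\Av$ on $\Dmod(A)^\Gamma$. Hence
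$q^!\circ\Phi\simeq\on{Id}_\bB$.

\medskip

It follows that $q^!$ and $\Phi$ are mutually inverse equivalences between $L\bA$ and $\bB$. Therefore
$$i^!:\Whit(\CV)\to\Whit(\CV^\good)$$
has a fully faithful left adjoint for $\Shv=\Dmod$.

\sssec{End of the proof of \thmref{t:main}}

Let $j:\CV'\to\CV$ be an inclusion of pieces. The right adjoint $j_*$ of $j^!$ preserves the Whittaker categories and
commutes with $i^!$. So the left adjoints just constructed commute with $j^!$. By Zariski descent,
$\Whit(\CM_{\leq l})$ and $\Whit(\CM_{\leq l}^\good)$ are the limits of the categories attached to the pieces. Hence
$i^!$ has a fully faithful left adjoint on $\CM_{\leq l}$.

\medskip

Direct image along the closed embedding $\CM_{\leq l}\to\CM$ is left adjoint to restriction, and it commutes with
$i^!$. So the left adjoint of $i^!:\Whit(\CM)\to\Whit(\CM^\good)$ is defined on the direct images from
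$\CM_{\leq l}^\good$, and the unit is an isomorphism on them. Every object of $\Whit(\CM^\good)$ is a colimit of such
direct images, and $i^!$ is continuous. So the left adjoint is defined everywhere and is fully faithful. We conclude
by \corref{c:local}. \qed

\section{When is the comparison an equivalence?}\label{s:criterion}

In this section we prove \thmref{t:criterion} and apply it. The sheaf theory is again arbitrary.

\ssec{Proof of \thmref{t:criterion}}

By \thmref{t:main} and \corref{c:local}, condition (i) says that an object of $\Whit(\CM)$ that vanishes on
$\CM^\good$ is zero.

\sssec{(ii) implies (i)}

Let $\CV\subset\CM_y$ be a piece, with $S$, $C$, $H$ as in \secref{sss:SCH}. Let $s\in S-C$ be a $k$-point and $m$ its
image in $\CV$. Let $z$ be a point of the defect of $m$. Choose a frame $(E,\tau)$ of $m$ that avoids $y$. Its
restriction to the disc around $z$ is a boundary point $g\in\Gr_{G,z}(k)$.

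\medskip

By (ii), there are a connected test scheme $T$ and an element $u\in\fL_z(U)(T)\subset\fL_E(U)(T)$ that fixes $g$, such
that $\AS(\chi_z(u))\not\simeq\omega_T$. By \propref{p:approx}(a), the constant $T$-point $m$ is a modification of
itself with phase $\chi_z(u)$.

\medskip

Let $F$ be the fiber of $\sP_S$ at a $k$-point $(s,s')$. It is finite-dimensional. The kernel $\sP_S$ comes from
$\Whit(\CV\times S)$, so \eqref{e:Whit} gives
$$F\otimes\omega_T\simeq F\otimes\AS(\chi_z(u)).$$
This forces $F=0$. Since $\sP_S$ is constructible, it vanishes on $(S-C)\times S$. Every equivariant object $\CF$ on
$S$ is isomorphic to $\sP_S\star\CF$, so it vanishes on $S-C$. If $\CF$ also vanishes on $C$, then $\CF=0$. As $\CV$
was arbitrary, this proves (i).

\sssec{(i) implies (ii)}

Suppose that $g\in\Gr_{G,z}(k)$ is a relevant boundary point. Equip $\CP^0$ with any level structure, and reglue it at
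$z$ using $g$. We obtain a point $m\in\CM(k)$ with defect $\{z\}$ and with a frame $(E,\tau)$, where $E=x+z$. Choose
$y\notin E$ and a piece $\CV\subset\CM_y$ that contains $m$. Let $s\in S$ be the lift of $m$ given by $\tau$.

\medskip

Let $T$ be the reduced neutral component of the stabilizer of $s$ in $H$. We claim that $\AS(\chi_y)$ is trivial on $T$.
By \propref{p:approx}(b), there exists $u\in\fL_E(U)(T)$ with $u\cdot m\simeq m$ and $\chi_E(u)=\chi_y|_T$. The
isomorphism is given by a section of $U^\CL$ over the complement of $E$, and $\chi_E$ vanishes on such sections. So we
may assume that $u$ fixes $(m,\tau)$.

\medskip

The component of $u$ at $x$ is then congruent to $1$ modulo $n\cdot x$, so it is annihilated by $\chi_x$. Its component
at $z$ fixes $g$. Since $g$ is relevant, the claim follows.

\medskip

Consider $\Av(\delta_s)\in\Shv(S)^{H,\chi_y}\simeq\Whit(\CV)$. Up to a shift, its fiber at $s$ is the cohomology of the
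stabilizer of $s$ with coefficients in $\AS(-\chi_y)$. This is non-zero by the claim. On the other hand,
$\Av(\delta_s)$ vanishes on $C$, because the orbit of $s$ does not meet $C$. So its *-extension to $\CM$ is a non-zero
object in the kernel of \eqref{e:main}.

\sssec{(ii) is equivalent to (iii)}\label{sss:lattice}

Let $\on{char}(k)=0$, and let $g\in G(\bK)$. The stabilizer of $gG(\bO)$ in $U(\bK)$ is the exponential of the
$\bO$-module
$$\fu_g:=\fu(\bK)\cap\Ad_g\fg(\bO).$$
The form $\varpi$ is invertible at $z$. So $g$ is relevant if and only if $d\chi(\fu_g)\subset\bO$. The submodule
$\Ad_{g^{-1}}\fu_g$ is a direct summand of $\fg(\bO)$. Hence $g$ is relevant if and only if there exists
$\xi\in\fg^*(\bO)$ such that $(g^{-1}U,\xi)$ is a $\bK$-point of $T^*_\chi(G/U)$.

\medskip

Every $\bK$-point of $G/U$ lifts to $G$, and $T^*_\chi(G/U)$ is closed in $G/U\times\fg^*$. So a relevant boundary point
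exists if and only if there is an $\bO$-point of $\GUb\times\fg^*$ whose generic point lies in $T^*_\chi(G/U)$ and whose
closed point does not. This happens exactly when (iii) fails. \qed

\ssec{Nilpotent orbits}

\sssec{}

Let $\on{char}(k)=0$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$, and let $\fg=\bigoplus\fg_j$ be the grading
by $h$. Identify $\fg$ with $\fg^*$ by an invariant form. Let
$$\fg_{\geq2}\subset\fu\subset\fg_{\geq1},$$
where $\fu\cap\fg_1$ is isotropic for the form $(f,[-,-])$. Set $U=\exp(\fu)$ and $d\chi=(f,-)$. We can take $\lambda=h$,
$\CL=\omega_X^{1/2}$ and any $x$.

\begin{thm}\label{t:nilp}
There is a finite subset of $k[G/U]$ such that \eqref{e:main} is an equivalence, at every level, whenever $k[\GUb]$
contains this subset. In particular, this holds for the affine closure of $G/U$ if $k[G/U]$ is finitely generated.
\end{thm}

\begin{proof}
If $f=0$, take generators of $k[G]$. Then $\GUb=G$ and there are no boundary points. So let $f\neq0$, and let
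$P=M\ltimes U^+$ be the parabolic subgroup with Lie algebra $\fg_0\oplus\fg_{\geq1}$. Let $\delta_j$ be the determinant of
the action of $M$ on $\fg_j$, and set $\delta:=\prod_{j\geq1}\delta_j$.

\medskip

Let $v$ generate the line $\det(\fg_{\geq1})$ in the corresponding exterior power $V$ of $\fg$. The orbit $Gv$ is closed
in $V-0$, and the stabilizer of $v$ is $P'=\ker(\delta)\ltimes U^+$. The variety $P'/U$ is affine. Hence the map
$$G/U\to V-0,\qquad gU\mapsto gv$$
is affine.

\medskip

So for each coordinate $\phi$ of this map, the locus $\{\phi\neq0\}$ is affine, and its ring of functions
$k[G/U][\phi^{-1}]$ is finitely generated. Our finite subset consists of the functions $\phi$ and the numerators of
generators of these rings. If $k[\GUb]$ contains it, then all the $\phi$ vanish on $\GUb-G/U$.

\medskip

We now check condition (ii) of \thmref{t:criterion}. Let $g$ be relevant. By the Iwasawa decomposition, we may take
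$g=ub$ with $u\in U^+(\bK)$ and $b\in M(\bK)$. Then $\fu_g$ contains $\Ad_{ub}\fg_2(\bO)$. By \secref{sss:lattice}, the
element $f':=\Ad_{b^{-1}}f$ lies in $\fg_{-2}(\bO)$.

\medskip

For $j\geq1$, the map $(\on{ad}f)^j:\fg_j\to\fg_{-j}$ is an isomorphism, and $\delta_{-j}=\delta_j^{-1}$. So the
determinant of $(\on{ad}f')^j:\fg_j(\bO)\to\fg_{-j}(\bO)$ is a non-zero constant times $\delta_j(b)^2$. It follows that
$\delta(b)\in\bO$. Hence $g^{-1}v=\delta(b)^{-1}v$ cannot be regular and vanish at the closed point. So $g$ is not a
boundary point.
\end{proof}

\ssec{Further examples}

\sssec{The principal case}

Let $U=N$, let $\chi$ be non-degenerate, and let $\GUb$ be the affine closure, in any characteristic. A boundary point has
the form $ut^\mu$, where $u\in N(\bK)$ and $\mu\neq0$ is a non-positive rational combination of simple coroots. So $\mu$ is
negative on some simple root. If $x_i$ is the corresponding root subgroup, then $s\mapsto ux_i(s/t)u^{-1}$ fixes this point,
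and $\chi_z$ is linear and non-zero on it. This is the observation used in \cite{FGV}.

\medskip

Thus \thmref{t:criterion} gives a proof of Gaitsgory's theorem, for our sheaf theories, that uses neither the Ran space nor
the subgroups of \cite{Ras}.

\sssec{An obstruction}\label{sss:obstruction}

Let $\on{char}(k)=0$. Suppose that $U$ contains the root subgroup of a root $\beta$. Suppose also that $d\chi$ extends to
an element $\xi\in\fg^*$ whose weights under the coroot $\beta^\vee$ are non-negative. Then \eqref{e:main} is not an
equivalence, for any $\GUb$.

\medskip

Indeed, a $U$-invariant vector in a representation of $G$ has non-negative weights under $\beta^\vee$. So
$\beta^\vee(s)\cdot(U,\xi)$ has a limit in $\GUb\times\fg^*$ as $s\to0$. This limit is fixed by a non-trivial torus, so it
does not lie over $G/U$. Hence condition (iii) fails.

\medskip

This applies to every degenerate character of $N$, with $\beta$ a simple root on which the character vanishes.

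\sssec{A good grading}\label{sss:sp4}

Let $G=\on{Sp}_4$, and let $U$ be the unipotent radical with roots $\epsilon_1\pm\epsilon_2$ and $2\epsilon_1$. Let
$d\chi=(f,-)$, where $f$ is a root vector of weight $\epsilon_2-\epsilon_1$. The map $\on{ad}f$ is injective on $\fu$, so
$(U,\chi)$ comes from an even good grading for $f$. In particular, $T^*_\chi(G/U)$ is the product of $G$ and a Slodowy
slice, see \cite{BG}, and so it is affine.

\medskip

Nevertheless, \secref{sss:obstruction} applies with $\beta=\epsilon_1+\epsilon_2$ and $\xi=f$. So \thmref{t:nilp} does not
extend to all good gradings, and condition (iii) cannot be weakened to the affineness of $T^*_\chi(G/U)$.

\appendix

\section{Proof of \propref{p:ball}}\label{s:ball}

Write $\Theta_m:=\iota^!p_!j_*\sigma^m_*$. The assertion is local, so we assume that $S$ is affine. The functors $\Theta_m$
commute with proper direct images in $S$. The complexes $\CF$ for which the assertion holds form a triangulated subcategory.

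\ssec{The $\ell$-adic case}

\sssec{}

By d\'evissage, we may assume that $\CF$ has an integral model. A constructible integral complex is zero if its reduction to
the residue field is zero. So we may work with coefficients in a finite field $\Lambda$.

\medskip

The functors $\Theta_m$ are left t-exact, and their amplitude is bounded independently of $m$. So the assertion holds for
$\CF$ provided that, for every $l$, there is a map $\CF\to\CF'$ with fiber in degrees $\geq l$ such that the assertion holds
for $\CF'$. We use this twice.

\medskip

First, every constructible sheaf embeds into some $g_*\Lambda$ with $g$ finite \cite[IX, 2.14]{SGA4}. Truncating the resulting
resolution, we reduce to $\CF=g_*\Lambda$.

\medskip

Second, de Jong's theorem \cite[Theorem 4.1]{dJ} says that a variety with a given nowhere dense closed subset has a smooth
alteration in which this subset becomes a strict normal crossings divisor. Together with Nagata compactification, it yields a
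proper hypercover of the source of $g$ with the following property. Each connected component $T^\circ$ of each term is the
complement of a strict normal crossings divisor in a smooth variety $T$, and the proper map $T^\circ\to S^\circ\times\BA^1$
extends to a proper map $T\to S\times\BP^1$. By cohomological descent, we may assume that $\CF$ is the direct image of $\Lambda$
from one such $T^\circ$.

\sssec{}

Since $T\to S$ is proper, we may replace $S$ by $T$. Let $c:T\to\BP^1$ be the second projection. Then
$T^\circ=\{a\neq0,\ c\neq\infty\}$, and $\CE_m:=j_*\sigma^m_*\CF$ is the direct image of $\Lambda$ under the graph map
$$(\id,a^mc):T^\circ\to T\times\BA^1.$$
We must show that the fiber of $p_!\CE_m$ is zero at each $k$-point $s$ with $a(s)=0$.

\medskip

If $c(s)\neq\infty$, then the support of $\CE_m$ is proper over a neighborhood of $s$. So $p_!$ can be replaced by $p_*$, and the
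claim follows by base change.

\medskip

Otherwise, choose \'etale coordinates $z_1,\dots,z_r$ centered at $s$ in which $a=z^\alpha$ and $c=z^{-\beta}$ up to units. Here
$\alpha$ and $\beta$ are non-zero vectors of non-negative integers. The units can be absorbed by rescaling the factor $\BA^1$. So we
may assume that $T=\BA^r$, that $s=0$, and that $a^mc=z^{m\alpha-\beta}$.

\medskip

Let $|\alpha|$ denote the sum of the entries of $\alpha$. Only finitely many values of $|\beta|$ occur as $s$ varies, and we take $m$
larger than all of them. Then $\CE_m$ is equivariant for the action of $\BG_m$ on $\BA^r\times\BA^1$ with the positive weights
$(1,\dots,1,m|\alpha|-|\beta|)$.

\medskip

For a linear action with positive weights, the !-fiber of an equivariant complex at the origin equals its cohomology with compact
support. This is the contraction principle, see \cite[Lemma 6]{Br}. Applying it on $\BA^r$ and on $\BA^{r+1}$, we get
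$$(p_!\CE_m)^!_0\simeq R\Gamma_c(\BA^{r+1},\CE_m)\simeq(\CE_m)^!_0.$$
The last term is zero, because $\CE_m$ is a *-extension from $\{a\neq0\}$. \qed

\ssec{The holonomic case}

\sssec{}

We recall the Kashiwara--Malgrange filtration, see \cite{MM}. Let $Z$ be a smooth affine variety, and let $\sD$ be the ring of
differential operators on $Z\times\BA^1$. Let $\xi$ be the coordinate on $\BA^1$, let $\theta=\xi\partial_\xi$, and let
$e:Z\to Z\times\BA^1$ be the zero section. Let $V^\bullet\sD$ be the decreasing filtration in which $\xi$ has degree $1$,
$\partial_\xi$ has degree $-1$, and operators on $Z$ have degree $0$. Fix a set $\Sigma\ni0$ of representatives for $k/\BZ$.

\medskip

For a holonomic module $\CN$, let $V^l\CN$ be the set of $u\in\CN$ such that
$$b(\theta)u\in V^1\sD\cdot u$$
for some non-zero polynomial $b$ with all roots in $\Sigma+\BZ_{\geq l}$. We use two facts, neither of which requires regularity.

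\smallskip

\noindent(V1) This is a good filtration. That is, there are finitely many $u_\nu\in V^{l_\nu}\CN$ such that
$V^l\CN=\sum_\nu V^{l-l_\nu}\sD\cdot u_\nu$ for all $l$.

\smallskip

\noindent(V2) Up to a shift, $e^*\CN$ is the complex $\partial_\xi:\on{gr}^0_V\CN\to\on{gr}^{-1}_V\CN$.

\sssec{}

Using a closed embedding, we may assume that $S=\BA^r$, with coordinates $a,s_2,\dots,s_r$. We may also assume that $\CF$ is a single
holonomic module. Let $\CN$ be its Fourier transform along $\BA^1$. This is a holonomic module over the ring $\sD$ attached to
$Z=S^\circ$.

\medskip

The Fourier transform commutes with $j_*$ and turns $\sigma_*$ into $\sigma^*$. Up to a shift, it turns $p^!$ into $e_*$, and hence $p_!$
into $e^*$. So $p_!j_*\sigma^m_*\CF$ is a shift of $e^*\CN_m$, where $\CN_m:=j_*(\sigma^m)^*\CN$.

\medskip

Concretely, $\CN_m$ is $\CN$, regarded as a module over the Weyl algebra $\sD_m\subset\sD$ of the coordinates
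$$a,\ s_2,\dots,s_r,\ \xi_m:=a^{-m}\xi.$$
The operator $\theta$ is the same in these coordinates, and $V^l\sD=V^l\sD_m[a^{-1}]$. In particular, $V^l\CN_m\subset V^l\CN$.

\sssec{}

We claim that $V^l\CN_m=V^l\CN$ for all $l$, provided that $m\gg0$. Let $R\subset\sD$ be the subring generated by $a$, $a\partial_a$, $\xi$,
$\theta$, the $s_i$ and the $\partial_{s_i}$. It is stable under conjugation by powers of $a$, and $V^1\sD=\xi R[a^{-1}]$. In the new
coordinates, the old operator $a\partial_a$ becomes $a\partial_a-m\theta$. Hence $R\subset V^0\sD_m$ for all $m\geq0$.

\medskip

Take generators $u_\nu$ of $V^\bullet\CN$ as in (V1), with the corresponding polynomials $b_\nu$. For $m\gg0$ and all $\nu$, we have
$$b_\nu(\theta)u_\nu\in a^{-m}\xi R\cdot u_\nu=\xi_mR\cdot u_\nu.$$
The same relation then holds for $a^{-c}u_\nu$, for every integer $c$. So all the elements $a^{-c}u_\nu$ lie in $V^{l_\nu}\CN_m$. Together
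with (V1), this proves the claim.

\medskip

The function $a$ acts invertibly on each $V^l\CN$. By the claim and (V2), it acts invertibly on the cohomology of $e^*\CN_m$. This means
that $\iota^!e^*\CN_m=0$. \qed

\end{document}
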